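# The obstacle problem for functions of least gradient: a proof by translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziemer and Zumbrun proved that the least gradient problem with continuous boundary values and a continuous obstacle has a continuous solution on a Lipschitz domain of positive mean curvature in a weak sense. They also proved that on a $C^2$ domain of strictly positive mean curvature, $C^{0,\alpha}$ data and a $C^{0,\alpha/2}$ obstacle make every continuous solution $C^{0,\alpha/2}$. We give a short proof of both statements, and of uniqueness, by comparing minimizers with their translates. The proof uses neither the regularity theory of area-minimizing sets nor their strict maximum principle. In the $C^2$ case it needs only basic properties of $BV$ functions. In the Lipschitz case it also needs the strong minimum principle for linear elliptic equations.

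## 1. Introduction

A basic variational problem with linear growth is the least gradient problem
$$
\inf\{\|\nabla u\|(\Omega): u\in BV(\Omega),\ u=g \text{ on } \partial\Omega\}. \tag{1.1}
$$
Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded open set with Lipschitz boundary, and $g\in C^0(\partial\Omega)$. The functional is not strictly convex, and the boundary condition can be lost in an $L^1$ limit. Sternberg, Williams and Ziemer [SWZ] showed that (1.1) nevertheless has a continuous solution when $\partial\Omega$ has non-negative mean curvature in a weak sense and is nowhere locally area-minimizing. These are conditions (4.1) and (4.2) below.

Our subject is the constrained problem
$$
\inf\{\|\nabla u\|(\Omega): u\in C^0(\overline\Omega)\cap BV(\Omega),\ u\ge\psi \text{ in }\Omega,\ u=g \text{ on } \partial\Omega\}, \tag{1.2}
$$
where $\psi\in C^0(\overline\Omega)$ and $\psi\le g$ on $\partial\Omega$. Ziemer and Zumbrun proved that (1.2) has a solution under the same two conditions [ZZ, Theorems 4.5 and 4.6]. They also proved that every solution lies in $C^{0,\alpha/2}(\overline\Omega)$ if $\partial\Omega$ is $C^2$ with positive mean curvature, $g\in C^{0,\alpha}$ and $\psi\in C^{0,\alpha/2}$ [ZZ, Theorem 5.2]. We obtain these results, under the same hypotheses, as Theorems 4.3 and 5.2.

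In [ZZ] the solution is built one level set at a time, and the work lies in showing that different level surfaces do not touch. This requires the regularity theory of area-minimizing sets, the strict maximum principle of [Mo] and [S], an extension of that principle to super area-minimizing sets, and a topological argument. Fotouhi and Moradifam [FM], following Jerrard, Moradifam and Nachman [JMN], later treated anisotropic versions of (1.2). They start from a relaxed problem, as we do, and assume a barrier condition to recover the boundary values. They prove uniqueness when $\partial\Omega$ is connected, and Hölder continuity, again through partial regularity and a strict maximum principle.

Here we avoid the question of touching level surfaces. The proof has three steps.

1. Comparison with translates shows that a modulus of continuity at the boundary passes to the interior for the largest and smallest relaxed minimizers (Corollary 3.2).
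2. If these two minimizers differ, averaging the translates shows that both have flat level sets near a maximum point of their difference. This is impossible (Lemma 3.3).
3. A modulus at the boundary exists. In the Lipschitz case, the translates of a level set along a cone fill out a Lipschitz subgraph, to which linear theory applies (Lemma 4.2). In the $C^2$ case one integration by parts suffices (Lemma 5.1).

The second step is not needed to produce a continuous or Hölder continuous solution. It gives uniqueness, and hence the estimate for *every* solution.

The first step is the classical Haar–Rado argument. Its use with extremal minimizers, in place of strict convexity, is taken from Mariconda and Treu [MT], who work in $W^{1,1}$. Translations also occur in [ZZ] and [FM], and Mercier [Me] used them to prove continuity for the anisotropic problem without obstacle. Lemma 4.1 adapts the truncation argument of [BDG]. The linearization that ends Lemma 4.2 and the barrier function of Section 5 come from [SWZ] and [ZZ]. We are not aware of an earlier use in this problem of the averaging argument or of the reduction to a Lipschitz graph. The separate results of [ZZ] on super area-minimizing sets, including the extended maximum principle, are neither used nor reproved.

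## 2. Preliminaries

We write $|E|$ for Lebesgue measure, $B(x,r)$ for an open ball, and $u\vee v$, $u\wedge v$ for the maximum and minimum of two functions. The total variation of the vector measure $\nabla u$ is $\|\nabla u\|$, and $P(E,U)=\|\nabla\chi_E\|(U)$ is the perimeter of $E$ in $U$.

We use the following standard facts [EG, Chapter 5]. For open $U$, the quantity $\|\nabla u\|(U)$ is lower semicontinuous under $L^1_{\rm loc}$ convergence. Functions supported in a fixed ball and having uniformly bounded total variation form a precompact subset of $L^1(\mathbb R^n)$. The co-area formula reads
$$
\|\nabla u\|(U)=\int_{-\infty}^\infty P(\{u>t\},U)\,dt. \tag{2.1}
$$
It implies that every truncation $Tu=(u\vee a)\wedge b$, $a\le b$, satisfies
$$
\|\nabla u\|(U)=\|\nabla Tu\|(U)+\|\nabla(u-Tu)\|(U). \tag{2.2}
$$
We also have
$$
\|\nabla(u\vee v)\|(U)+\|\nabla(u\wedge v)\|(U)\le\|\nabla u\|(U)+\|\nabla v\|(U). \tag{2.3}
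$$
This is an equality for smooth functions, and follows in general by approximation and lower semicontinuity.

A set $E$ with $P(E,U)<\infty$ is *sub area-minimizing* in the open set $U$ if
$$
P(E,U)\le P(E\setminus A,U)\quad\text{for every measurable } A\subset\subset U.
$$
This property depends only on $E\cap U$ up to null sets, and it passes to open subsets of $U$.

**2.1 Lemma.** *If $E_1,E_2,\dots$ are sub area-minimizing in $U$ and their union $V$ has finite perimeter in $U$, then $V$ is sub area-minimizing in $U$.*

*Proof.* Let $A\subset\subset U$ and $F_0=V\setminus A$. We may assume $P(F_0,U)<\infty$. Put $F_j=F_{j-1}\cup E_j$. Since $E_j\setminus F_{j-1}\subset A$, we have $P(E_j,U)\le P(E_j\cap F_{j-1},U)$. Hence $P(F_j,U)\le P(F_{j-1},U)$ by (2.3). The sets $F_j$ increase to $V$, so $P(V,U)\le P(F_0,U)$. $\square$

The only result on partial differential equations that we need is the strong minimum principle [GT, Theorem 8.19]. (In one variable, apply it after adding a dummy variable.)

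**2.2 Theorem.** *Let $B'$ be a Euclidean ball and let $Q$ be a bounded, measurable, uniformly positive definite matrix function on $B'$. Suppose $w\ge0$ is Lipschitz and*
$$
\int_{B'}Q\nabla w\cdot\nabla\phi\ge0\quad\text{whenever } 0\le\phi\in C_c^\infty(B').
$$
*If $w$ vanishes at a point of $B'$, then $w\equiv0$ in $B'$.*

To set up the relaxed problem, we extend $g$ to a continuous, compactly supported function $G\in W^{1,1}(\mathbb R^n)$. Write $g=\sum g_k$ on $\partial\Omega$, with $g_k$ Lipschitz on $\mathbb R^n$ and $\sum\sup|g_k|<\infty$, and put
$$
G=\sum_k g_k\,\bigl(1-\operatorname{dist}(\cdot,\partial\Omega)/\delta_k\bigr)^+,\qquad 0<\delta_k\le1 .
$$
The $\delta_k$-neighborhood of $\partial\Omega$ has measure at most $C\delta_k$. Thus the gradient of the $k$th term has $L^1$ norm at most $C(\sup|g_k|+\delta_k\operatorname{Lip}g_k)$, which is summable if the $\delta_k$ are small enough. After a truncation we may assume $|G|\le\max|g|$.

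Now let
$$
J(v)=\|\nabla v\|(\mathbb R^n),\qquad
\mathcal K=\{v\in BV(\mathbb R^n): v=G\text{ a.e. outside }\Omega,\ v\ge\psi\text{ a.e. in }\Omega\},
$$
and let $\mathcal M$ be the set of minimizers of $J$ on $\mathcal K$. The class $\mathcal K$ contains $G+C\chi_\Omega$ for large $C$. By the direct method, $\mathcal M$ is nonempty and compact in $L^1$. It is convex, and by (2.3) it is closed under $\vee$ and $\wedge$.

Choose $\overline u,\underline u\in\mathcal M$ with the largest and the smallest integral. For $u\in\mathcal M$, the functions $u\vee\overline u$ and $u\wedge\underline u$ belong to $\mathcal M$, so
$$
\underline u\le u\le\overline u\quad\text{a.e., for every }u\in\mathcal M. \tag{2.4}
$$
Every $u\in\mathcal M$ satisfies $|u|\le M:=\max|g|\vee\max|\psi|$. Indeed, its truncation $Tu$ at $\pm M$ lies in $\mathcal K$, so (2.2) gives $J(u-Tu)=0$, and hence $u=Tu$.

Finally, suppose $v\in BV(\Omega)$ has trace $g$ and $v\ge\psi$. Extend $v$ by $G$. The inner and outer traces on $\partial\Omega$ agree, so the gluing formula [EG, §5.4] gives $v\in\mathcal K$ and
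$$
J(v)=\|\nabla v\|(\Omega)+\int_{\mathbb R^n\setminus\overline\Omega}|\nabla G|\,dx. \tag{2.5}
$$

## 3. A translation principle

In this section we reduce the problem to an estimate at the boundary. No curvature condition is needed.

We call $\omega:[0,\infty)\to[0,\infty)$ an *admissible modulus* if it is continuous and nondecreasing, $\omega(0)=0$, and
$$
|\psi(x)-\psi(z)|\le\omega(|x-z|)\quad\text{for all }x,z\in\overline\Omega, \tag{3.1}
$$
while for each $u\in\mathcal M$ and each $z\in\partial\Omega$,
$$
|u(x)-g(z)|\le\omega(|x-z|)\quad\text{for a.e. }x\in\Omega. \tag{3.2}
$$
Throughout this section we assume that such an $\omega$ is given.

**3.1 Lemma.** *Let $u,v\in\mathcal M$, $y\in\mathbb R^n$ and $c>\omega(|y|)$. Put $D=\Omega\cap(\Omega-y)$ and*
$$
\varphi(x)=\bigl(v(x+y)-c-u(x)\bigr)^+\ \text{ for }x\in D,\qquad \varphi=0\ \text{ outside }D.
$$
*Then $u+\varphi$ and $v-\varphi(\cdot-y)$ belong to $\mathcal M$.*

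*Proof.* If $p\in\partial D$, then one of the points $p$, $p+y$ lies on $\partial\Omega$. Call it $z$. By (3.2), for a.e. $x\in D$,
$$
v(x+y)-u(x)\le\omega(|x+y-z|)+\omega(|x-z|).
$$
The right side tends to $\omega(|y|)<c$ as $x\to p$. Hence $\varphi$ vanishes a.e. outside a compact subset of $D$.

It follows that both functions in the statement lie in $BV(\mathbb R^n)$ and equal $G$ outside $\Omega$. Clearly $u+\varphi\ge\psi$ in $\Omega$. At a.e. point $x$ where $\varphi(x)>0$, (3.1) gives
$$
v(x+y)-\varphi(x)=u(x)+c\ge\psi(x)+\omega(|y|)\ge\psi(x+y).
$$
Thus both functions lie in $\mathcal K$.

Put $w=v(\cdot+y)-c$. In $D$ we have $u+\varphi=u\vee w$ and $w-\varphi=u\wedge w$. Since $\varphi$ has compact support in $D$, inequality (2.3) with $U=D$ and the translation invariance of $J$ give
$$
J(u+\varphi)+J\bigl(v-\varphi(\cdot-y)\bigr)\le J(u)+J(v)=2\min_{\mathcal K}J .
$$
Both functions are therefore minimizers. $\square$

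**3.2 Corollary.** *The functions $\overline u$ and $\underline u$ have representatives that are continuous on $\overline\Omega$ with modulus $\omega$ and equal $g$ on $\partial\Omega$.*

*Proof.* Apply Lemma 3.1 with $u=v=\overline u$. Since $\overline u+\varphi\in\mathcal M$, (2.4) forces $\varphi=0$. If instead $u=v=\underline u$, then $\underline u-\varphi(\cdot-y)\in\mathcal M$ forces $\varphi=0$. Letting $c\downarrow\omega(|y|)$, we find in either case that for every $y$,
$$
u(x+y)-u(x)\le\omega(|y|)\quad\text{for a.e. }x\in\Omega\cap(\Omega-y).
$$
Averaging over small balls gives this inequality whenever $x$ and $x+y$ are Lebesgue points of $u$ in $\Omega$. So $u$ extends from its Lebesgue points to $\overline\Omega$ with modulus $\omega$. Its boundary values are $g$ by (3.2). $\square$

From now on we use these representatives, extended by $G$.

**3.3 Lemma.** $\overline u=\underline u$.

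*Proof.* Suppose not. The set $S$ on which $\overline u-\underline u$ attains its positive maximum is a compact subset of $\Omega$. Let $x_0$ be a point of $S$ farthest from the origin. We will show that $x_0$ is the midpoint of a nondegenerate segment in $S$, which is impossible.

Put $v=(\overline u+\underline u)/2\in\mathcal M$. The measures $2\|\nabla v\|\le\|\nabla\overline u\|+\|\nabla\underline u\|$ have the same total mass, so
$$
2\|\nabla v\|=\|\nabla\overline u\|+\|\nabla\underline u\|. \tag{3.3}
$$
Fix $c$ with $0<c<v(x_0)-\underline u(x_0)$. Choose $r>0$ so small that $\omega(r)<c$, $B(x_0,2r)\subset\Omega$, and
$$
v(x+y)-c>\underline u(x)\quad\text{for }x\in B:=B(x_0,r)\text{ and }|y|<r.
$$
For each $|y|<r$, Lemma 3.1 applied to $\underline u$ and $v$ gives a minimizer $u_y=\underline u+\varphi$ that equals $v(\cdot+y)-c$ on $B$. By its formula, $u_y(x)$ is a bounded Borel function of $(x,y)$. Define
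$$
\tilde u=\frac1{|B|}\int_{|y|<r}u_y\,dy .
$$
For open sets $A$, the definition of total variation and Fubini's theorem give
$$
\|\nabla\tilde u\|(A)\le\frac1{|B|}\int_{|y|<r}\|\nabla u_y\|(A)\,dy. \tag{3.4}
$$
The same follows for closed $A$ by taking decreasing open neighborhoods. In particular $\tilde u\in\mathcal K$.

The right sides of (3.4) for $A=B$ and $A=\mathbb R^n\setminus B$ add up to $\min_{\mathcal K}J$. The left sides add up to $J(\tilde u)\ge\min_{\mathcal K}J$. Hence equality holds for $A=B$.

On $B$, the function $\tilde u+c$ is the convolution of $v$ with $|B|^{-1}\chi_{B(0,r)}$. Its gradient there is the function $x\mapsto|B|^{-1}(\nabla v)(B(x,r))$. Also $\|\nabla u_y\|(B)=\|\nabla v\|(B(x_0+y,r))$. Equality in (3.4) therefore says that
$$
\int_B\bigl|(\nabla v)(B(x,r))\bigr|\,dx=\int_B\|\nabla v\|(B(x,r))\,dx .
$$
The first integrand never exceeds the second, so they agree at some $x_1\in B$. The ball $B^*=B(x_1,r)$ contains $x_0$, and there is a unit vector $e$ with $e\cdot(\nabla v)(B^*)=\|\nabla v\|(B^*)$. By (3.3),
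$$
e\cdot(\nabla\overline u)(B^*)+e\cdot(\nabla\underline u)(B^*)=\|\nabla\overline u\|(B^*)+\|\nabla\underline u\|(B^*).
$$
This forces $\nabla\overline u=e\|\nabla\overline u\|$ and $\nabla\underline u=e\|\nabla\underline u\|$ in $B^*$. Both functions are continuous, so they are constant on every segment in $B^*$ orthogonal to $e$. Since $n\ge2$, there is such a segment with midpoint $x_0$, and it lies in $S$. $\square$

**3.4 Theorem.** *If there is an admissible modulus $\omega$, then (1.2) has exactly one solution $u$, and $u$ has modulus of continuity $\omega$ on $\overline\Omega$. Moreover, $u$ is the only minimizer of $\|\nabla v\|(\Omega)$ among all $v\in BV(\Omega)$ with trace $g$ and $v\ge\psi$ a.e.*

*Proof.* By (2.4) and Lemma 3.3, $\mathcal M$ consists of one function $u$. By Corollary 3.2, its restriction to $\overline\Omega$ has modulus $\omega$ and is a competitor in (1.2). Let $v\in BV(\Omega)$ have trace $g$ and satisfy $v\ge\psi$. Then (2.5) gives $\|\nabla u\|(\Omega)\le\|\nabla v\|(\Omega)$. If equality holds, the extension of $v$ lies in $\mathcal M$, so $v=u$. $\square$

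## 4. Existence of the solution

It remains to find an admissible modulus. In this section we do so under the two boundary conditions of [SWZ] and [ZZ].

(i) Each $z\in\partial\Omega$ has a ball $B(z,\varepsilon_0)$ such that
$$
P(\Omega,\mathbb R^n)\le P(\Omega\cup A,\mathbb R^n) \tag{4.1}
$$
for all sets $A\subset\subset B(z,\varepsilon_0)$ of finite perimeter.

(ii) For each $z\in\partial\Omega$ and $\varepsilon>0$, some set $A\subset\subset B(z,\varepsilon)$ of finite perimeter satisfies
$$
P(\Omega\setminus A,B(z,\varepsilon))<P(\Omega,B(z,\varepsilon)). \tag{4.2}
$$

The first lemma needs neither condition. By (2.1) and (2.3), its hypothesis of finite perimeter holds for almost every $t$.

**4.1 Lemma.** *Let $u\in\mathcal M$, and suppose $\Omega\cap\{u>t\}$ and $\Omega\cap\{u<t\}$ have finite perimeter in $\mathbb R^n$. Let $K\subset\overline\Omega$ be compact.*

(a) *If $g<t$ on $K\cap\partial\Omega$ and $\psi<t$ on $K$, then $\Omega\cap\{u>t\}$ is sub area-minimizing in a neighborhood of $K$.*

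(b) *If $g>t$ on $K\cap\partial\Omega$, then $\Omega\cap\{u<t\}$ is sub area-minimizing in a neighborhood of $K$.*

*Proof.* (a) Let $E=\Omega\cap\{u>t\}$. Choose a bounded open set $U\supset K$ that misses the closed sets $\{G\ge t\}\setminus\Omega$ and $\{\psi\ge t\}$. The functions
$$
w_k=1\wedge k(u-t)^+
$$
increase to $\chi_E$ a.e. in $U$.

Let $F=E\setminus A$, where $A\subset\subset U$ and $P(F,U)<\infty$. The function $u'=u-k^{-1}w_k\chi_A$ differs from $u$ only on $E\cap A$, and there $u'\ge t>\psi$. In $U$,
$$
u'=(u-k^{-1}w_k)+k^{-1}(w_k\wedge\chi_F).
$$
Thus $u'\in\mathcal K$, and so $\|\nabla u\|(U)\le\|\nabla u'\|(U)$. On the other hand, (2.2) gives
$$
\|\nabla u\|(U)=\|\nabla(u-k^{-1}w_k)\|(U)+k^{-1}\|\nabla w_k\|(U).
$$
By the triangle inequality, $\|\nabla w_k\|(U)\le\|\nabla(w_k\wedge\chi_F)\|(U)$. Now (2.3) yields $\|\nabla(w_k\vee\chi_F)\|(U)\le P(F,U)$. Letting $k\to\infty$, we obtain $P(E,U)\le P(F,U)$.

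(b) Choose $U$ to miss $\{G\le t\}\setminus\Omega$, and repeat the argument with $w_k=1\wedge k(t-u)^+$ and $u'=u+k^{-1}w_k\chi_A$. The obstacle condition holds because $u'\ge u$. $\square$

**4.2 Lemma.** *Assume (i) and (ii). If $E\subset\Omega$ is sub area-minimizing in a neighborhood of $z\in\partial\Omega$, then $E$ meets some neighborhood of $z$ in a null set.*

*Proof.* Take $z=0$. Choose orthogonal coordinates $x=(x',x_n)$ and $R<\varepsilon_0$ so that $E$ is sub area-minimizing in $B(0,R)$ and $\Omega$ coincides in this ball with $\{x_n<h(x')\}$. Here $h$ is $L$-Lipschitz on $\mathbb R^{n-1}$, $L\ge1$, and $h(0)=0$. Replace $E$ by $E\cap B(0,R)$.

Let $S$ be the support of the measure $\chi_E\,dx$. It is a compact subset of $\{x_n\le h(x')\}$, and after discarding a null set we have $E\subset S$. Suppose, for a contradiction, that $0\in S$.

Let $\Gamma$ be the open cone $\{y:y_n<-2L|y'|\}$. Then
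$$
V:=S+\Gamma=\{x_n<f(x')\},\qquad f(x')=\max_{p\in S}\,\bigl(p_n-2L|x'-p'|\bigr).
$$
The function $f$ is $2L$-Lipschitz, $f\le h$, and $f(0)=h(0)$. We claim that $V$ is sub area-minimizing in $B(0,r)$, where $r=R/(9L)$.

First, each translate $E+y$ with $y\in\Gamma$ has this property. This is trivial if $E+y$ misses $B(0,r)$. Otherwise $x=p+y\in B(0,r)$ for some $p\in E$, and
$$
-2Lr\le x_n-h(x')\le p_n-h(p')+y_n+L|y'|\le y_n/2 .
$$
Hence $|y|\le2|y_n|\le8Lr$. So $B(0,r)$ is contained in $B(y,R)$, where $E+y$ is sub area-minimizing.

Next, let $\{y^j\}$ be a dense sequence in $\Gamma$. The sets $E+y^j$ lie in $V$, so by Lemma 2.1 the claim follows if $N=V\setminus\bigcup_j(E+y^j)$ is null. Suppose instead that $N$ contains one of its density points, $x$. The open set $x-\Gamma$ meets $S$, so it contains a density point $p$ of $E$. Then $y=x-p\in\Gamma$ satisfies $|N\cap(E+y)|>0$. By continuity of translation in $L^1$, the same holds for $y^j$ near $y$. This contradicts the definition of $N$ and proves the claim.

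Let $B'\subset\mathbb R^{n-1}$ be a ball about $0$ over which the graphs of $f$ and $h$ lie in $B(0,r/2)$. Let $0\le\phi\in C_c^\infty(B')$, and let $\tau>0$ be small. By the claim, replacing $f$ by $f-\tau\phi$ does not decrease the area of its graph over $B'$. By (4.1), neither does replacing $h$ by $h+\tau\phi$. Differentiating at $\tau=0$ and writing $q(\xi)=\xi/\sqrt{1+|\xi|^2}$, we get
$$
\int_{B'}q(\nabla f)\cdot\nabla\phi\le0\le\int_{B'}q(\nabla h)\cdot\nabla\phi .
$$
Put $w=h-f\ge0$. Then
$$
q(\nabla h)-q(\nabla f)=Q\nabla w,\qquad Q=\int_0^1Dq(\nabla f+s\nabla w)\,ds .
$$
The matrix $Q$ is bounded and uniformly positive definite, because $|\nabla f|,|\nabla h|\le2L$. Since $w(0)=0$, Theorem 2.2 gives $f=h$ in $B'$. Thus $\Omega$ coincides with $V$ near $0$, and so it is sub area-minimizing in a small ball about $0$. This contradicts (4.2). $\square$

**4.3 Theorem.** *Let $\Omega$ be a bounded Lipschitz domain satisfying (i) and (ii). Let $g\in C^0(\partial\Omega)$ and $\psi\in C^0(\overline\Omega)$, with $\psi\le g$ on $\partial\Omega$. Then (1.2) has exactly one solution $u\in C^0(\overline\Omega)\cap BV(\Omega)$.*

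*Proof.* Let $u\in\{\overline u,\underline u\}$ and $z\in\partial\Omega$. Since $\psi(z)\le g(z)$, Lemma 4.1(a) applies with $K=\{z\}$ for almost every $t>g(z)$. Lemma 4.2 then shows that $u\le t$ a.e. in $\Omega$ near $z$. In the same way, for almost every $t<g(z)$, we have $u\ge t$ a.e. in $\Omega$ near $z$. Therefore
$$
\operatorname*{ess\,sup}_{\Omega\cap B(z,r)}|u-g(z)|\to0\quad\text{as }r\to0. \tag{4.3}
$$
The convergence is uniform in $z$, because $\partial\Omega$ is compact and $g$ is continuous.

Let $\sigma(r)$ be the supremum of the left side of (4.3) over $z\in\partial\Omega$ and the two choices of $u$, plus the modulus of continuity of $\psi$ at $r$. Then $\sigma$ is bounded and nondecreasing, and $\sigma(r)\to0$ as $r\to0$. Put $\omega(0)=0$ and $\omega(r)=r^{-1}\int_r^{2r}\sigma$ for $r>0$. This function is continuous and nondecreasing, and $\omega(r)\ge\sigma(r+)$. By (2.4) it is an admissible modulus, and Theorem 3.4 applies. $\square$

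## 5. Hölder continuity of the solution

Suppose now that $\partial\Omega$ is $C^2$, with mean curvature bounded below by a positive constant. This section uses neither Lemma 4.2 nor Theorem 2.2.

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Near $\partial\Omega$ it is $C^2$ with $|\nabla d|=1$, and on $\partial\Omega$ the quantity $-\Delta d$ is the sum of the principal curvatures [GT, §14.6]. Choose $\delta\in(0,1)$ so that $d$ is $C^2$ and $\Delta d<0$ in a neighborhood of $\{|d|\le\delta\}$. For $z\in\partial\Omega$, put
$$
\rho(x)=d(x)+\varepsilon|x-z|^2,\qquad Z=\frac{\nabla\rho}{|\nabla\rho|}.
$$
As $\varepsilon\to0$, we have $\rho\to d$ in $C^2(\overline B(z,\delta))$, uniformly in $z$. Hence we can fix $\varepsilon\in(0,1)$, independent of $z$, such that
$$
\nabla\rho\ne0\quad\text{and}\quad\operatorname{div}Z<0\qquad\text{in }B(z,\delta). \tag{5.1}
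$$
For $0<s<\varepsilon\delta^2$, the set $K_s=\overline\Omega\cap\{\rho\le s\}$ is a compact subset of $B(z,\delta)$.

**5.1 Lemma.** *Let $0<s<\varepsilon\delta^2$. If $E\subset\Omega$ is sub area-minimizing in a neighborhood $U$ of $K_s$, then $|E\cap\{\rho<s\}|=0$.*

*Proof.* We may assume $U\subset B(z,\delta)$. Let $\eta=(s-\rho)^+$. On $\overline\Omega$, which carries both $\chi_E$ and $\nabla\chi_E$, we have $0\le\eta<1$, and $\eta$ vanishes off $K_s$.

For $0<\tau<1$, the set $\{(1-\eta)\chi_E>\tau\}$ is obtained from $E$ by removing a subset of $K_s$. Its perimeter in $U$ is therefore at least $P(E,U)$. By (2.1) and the product rule,
$$
P(E,U)\le\|\nabla((1-\eta)\chi_E)\|(U)\le\int_U(1-\eta)\,d\|\nabla\chi_E\|+\int_E|\nabla\eta|\,dx .
$$
In other words,
$$
\int_U\eta\,d\|\nabla\chi_E\|\le\int_E|\nabla\eta|\,dx. \tag{5.2}
$$
The vector field $\chi_E\eta Z$ has compact support in $U$, so its divergence integrates to zero. Since $\nabla\eta\cdot Z=-|\nabla\eta|$ a.e. in $U$, (5.2) gives
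$$
0=\int_U\eta Z\cdot d\nabla\chi_E-\int_E|\nabla\eta|\,dx+\int_{E\cap U}\eta\operatorname{div}Z\,dx\le\int_{E\cap U}\eta\operatorname{div}Z\,dx .
$$
By (5.1), $\eta=0$ a.e. on $E$. $\square$

**5.2 Theorem.** *Let $\Omega$ be a bounded open set with $C^2$ boundary whose mean curvature is at least $a>0$. Let $0<\alpha\le1$, $g\in C^{0,\alpha}(\partial\Omega)$ and $\psi\in C^{0,\alpha/2}(\overline\Omega)$, with $\psi\le g$ on $\partial\Omega$. Then (1.2) has exactly one solution, and it belongs to $C^{0,\alpha/2}(\overline\Omega)$.*

*Proof.* Constants below depend only on $\Omega$, $\alpha$ and the Hölder norms of $g$ and $\psi$. Fix $u\in\mathcal M$, $z\in\partial\Omega$ and $0<s<\varepsilon\delta^2$.

If $x\in K_s$, then $d(x)\le s$ and $|x-z|\le(s/\varepsilon)^{1/2}$. A point $p\in\partial\Omega$ nearest to $x$ satisfies $|x-p|=d(x)$ and $|p-z|\le2|x-z|$. Since $\psi(p)\le g(p)$,
$$
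\psi(x)-g(z)\le|\psi(x)-\psi(p)|+|g(p)-g(z)|\le Cs^{\alpha/2}.
$$
Likewise $|g-g(z)|\le Cs^{\alpha/2}$ on $K_s\cap\partial\Omega$.

With $K=K_s$, Lemma 4.1(a) thus applies for almost every $t>g(z)+Cs^{\alpha/2}$, and Lemma 4.1(b) for almost every $t<g(z)-Cs^{\alpha/2}$. By Lemma 5.1,
$$
|u-g(z)|\le Cs^{\alpha/2}\quad\text{a.e. in }\Omega\cap\{\rho<s\}.
$$
This set contains $\Omega\cap B(z,s/2)$, because $\rho(x)\le2|x-z|$ when $|x-z|\le1$. Letting $s$ range over the rationals in $(0,\varepsilon\delta^2)$, we obtain
$$
|u(x)-g(z)|\le C'|x-z|^{\alpha/2}
$$
for a.e. $x\in\Omega$ with $|x-z|<\varepsilon\delta^2/2$. Since $|u|\le M$, this holds for a.e. $x\in\Omega$ once $C'$ is enlarged.

Take $C'$ also at least as large as the Hölder constant of $\psi$. Then $\omega(r)=C'r^{\alpha/2}$ is an admissible modulus, and Theorem 3.4 completes the proof. $\square$
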